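# Positive data languages: an exact logic, and the failure of Lyndon's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Frank, Milius and Urbat proved that a language recognised by a register automaton is closed under arbitrary renamings if and only if it is definable in monadic second-order logic with positive equality tests. They asked for a syntactic fragment that captures these languages exactly. They also asked whether their theorem extends to all MSO-definable data languages. We answer both questions. The ∃\*∀\* fragment of the positive logic captures the class. The extension is false, even if the positive logic may use arbitrary numerical predicates. The counterexample comes from a superexponential lower bound for monotone formulas whose input is an equivalence relation.

## 1. Introduction

Fix a countably infinite set 𝔸 of data values. A language $L\subseteq\mathbb A^*$ is *positive* if it is closed under applying any map $\mathbb A\to\mathbb A$ letter by letter. Such a map is a *renaming*.

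MSO$^\sim$ is monadic second-order logic over the positions of a word, with the order $<$ and the test $x\sim y$ ("same value"). Its fragment MSO$^{\sim,+}$ consists of the formulas whose negation normal form contains no negated test. It defines only positive languages. A formula is *data-free* if it does not mention $\sim$. A *NOFA* is a nondeterministic orbit-finite automaton, or equivalently a register automaton with guessing [2].

### Previous results

Frank, Milius and Urbat [4] gave several characterisations of the positive NOFA-recognisable languages. Their logical characterisation is the following.

> **[4, Theorem 4.4].** A NOFA-recognisable language is positive iff it is MSO$^{\sim,+}$-definable.

Recognisability is a hypothesis here, because MSO$^{\sim,+}$ also defines languages that no NOFA recognises. They left four questions open.

1. Which syntactic fragment of MSO$^{\sim,+}$ captures the positive NOFA-recognisable languages?
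2. Is every positive MSO$^\sim$-definable language MSO$^{\sim,+}$-definable?
3. Is satisfiability of MSO$^{\sim,+}$ decidable?
4. Is every positive language recognised by a deterministic NOFA also recognised by a deterministic orbit-finite renaming automaton?

To my knowledge none of these has been answered.

The closest work on Question 1 concerns other classes. Colcombet, Ley and Puppis [3] capture orbit-finite monoids by rigidly guarded tests. Piórkowski [13] captures all NOFA languages by Scoped MSO. That logic adds a segment modality, and allows each data test at most one variable bound under a negation.

Question 2 asks for an analogue of Lyndon's positivity theorem. For first-order logic, Lyndon's theorem fails on finite structures (Ajtai and Gurevich [1], Stolboushkin [16]) and on finite words (Kuperberg [10]). Those results do not cover set quantifiers. For unary predicates the MSO version is in fact true, since one can quantify over a subset of the predicate.

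### New results

Let $\Pi_1^+$ be the closure of the data-free formulas and the atoms $x\sim y$ under $\wedge$, $\vee$ and universal quantification. Let $\Sigma_2^+$ be the closure of $\Pi_1^+$ under $\wedge$, $\vee$ and existential quantification. In both cases quantifiers may range over positions or sets.

**Theorem A.** *The following are equivalent, with effective translations.*

1. *$L$ is positive and NOFA-recognisable.*
2. *$L$ is $\Sigma_2^+$-definable.*
3. *For some data-free formulas* run *and* link, *$L$ is defined by*
$$\exists\bar X\,\big[\mathrm{run}(\bar X)\wedge\forall x\forall y\,(\mathrm{link}(\bar X,x,y)\to x\sim y)\big].$$

This removes the recognisability hypothesis from the logical side of [4, Theorem 4.4]. The prefix class is optimal, since $\forall x\exists y\,(x\ne y\wedge x\sim y)$ is not NOFA-recognisable [4, Remark 4.3].

Our main result answers Question 2. A *numerical predicate* is any relation on positions and sets of positions that depends only on the length of the word.

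**Theorem B.** *There is a positive MSO$^\sim$-definable language that is not definable in MSO$^{\sim,+}$. This remains true if MSO$^{\sim,+}$ is extended by arbitrary numerical predicates.*

On words of length $n$, a positive sentence unfolds into a monotone Boolean formula of size $2^{O(n)}$. A Boolean cube that order-embeds into the partitions of $n$ points has dimension less than $n$. So embedding a known hard Boolean function cannot beat this size. We instead prove a superexponential bound directly on partitions (Theorem C).

Section 5 answers Questions 3 and 4, which turn out to be easy. It also shows that positive definability is undecidable.

We write $[n]=\{0,\dots,n-1\}$. Logarithms are binary.

## 2. Proof of Theorem A

The implication (3)⇒(2) is immediate.

### (1)⇒(3)

This direction refines the abstract-run argument of [4]. By [4, Remark 2.6] we may assume that the states are pairs $(j,\bar a)$. Here $j$ lies in a finite set, $\bar a$ is a tuple of $r$ distinct values, and being initial or final depends only on $j$. An orbit of transitions is specified by two control states and the equality pattern of $2r+1$ values.

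An *abstract run* $\tau$ is a sequence of transition orbits with matching control states, leading from an initial control state to a final one. Its *slots* are the input positions and the pairs (time, register). Let $\approx_\tau$ be the equivalence relation on slots generated by the equalities that the orbits prescribe.

The states with a given control state form a single orbit. Hence every abstract run is realised by some concrete run. It follows that $\approx_\tau$ never relates two slots that a transition requires to differ. Giving each class its own value therefore yields an accepting run on a word $w_\tau$. Every accepted word is a renaming of some $w_\tau$.

If $L$ is positive, it thus consists exactly of the renamings of the words $w_\tau$. Let $\bar X$ label the positions by transition orbits, and let run say that this labelling is an abstract run $\tau$. On the empty word, run says whether that word is accepted. Let link express $x\approx_\tau y$. This is reachability in a definable graph with boundedly many slots per position, so it is expressible in data-free MSO. This gives (3).

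### (2)⇒(1)

Positivity is clear. The empty word can be treated separately, so consider nonempty words.

Move the existential quantifiers to the front and replace existential position variables by singleton sets. The sentence becomes $\exists\bar X\,\psi$ with $\psi\in\Pi_1^+$. Regard $\bar X$ as a labelling by a finite alphabet. Then $\neg\psi$ is a finite disjunction of formulas
$$\exists y_0\dots y_{t-1}\Big(\beta(\bar X,\bar y)\wedge\bigwedge_{ij\in\Gamma}y_i\not\sim y_j\Big),\tag{1}$$
where $\Gamma$ is the edge set of a graph on $[t]$ and $\beta$ is data-free. Set quantifiers have been absorbed into $\beta$.

NOFA languages are closed under intersection and under erasing finite labels. So it suffices to recognise the complement of (1). Let $\mathcal D$ be a finite deterministic automaton for $\beta$, reading labelled words with the positions $y_i$ marked.

A *table* $T$ assigns to each state $s$ of $\mathcal D$ and each $I\subseteq[t]$ a finite set $T_{s,I}\subseteq\mathbb A^I$ of proper colourings of the subgraph induced on $I$. Let $R(T)$ be the set of labelled words $w$ for which there are $s$, $I$, a tuple $\bar a\in T_{s,I}$ and a placement in $w$ of the variables $y_j$, $j\notin I$, such that:

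- $\mathcal D$ accepts the marked word from $s$;
- $\bar a$, together with the values at the marked positions, properly colours $\Gamma$.

Formula (1) defines $R(T_0)$, where $T_0$ contains only the empty tuple, at the initial state. For a letter $e$, define $T\cdot e$ by placing any subset of the remaining variables on $e$, advancing $\mathcal D$, and discarding improper colourings. Then $R(T\cdot e)=e^{-1}R(T)$.

Call a table *small* if each entry has at most $2^{|\Gamma|}$ tuples. A *pruning* of $T$ is a small subtable $T'$ with the following property. Whenever $\bar b\in\mathbb A^{[t]\setminus I}$ completes a member of $T_{s,I}$ to a proper colouring, it also completes a member of $T'_{s,I}$. Then $R(T')=R(T)$.

Prunings exist by the linear-algebra argument for representative sets, which goes back to Lovász [11]. Identify 𝔸 with ℚ. To $\bar a\in T_{s,I}$ associate the polynomial
$$p_{\bar a}(\bar Y)=\prod_{ij\in\Gamma,\ i\in I,\ j\notin I}(a_i-Y_j).$$
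A tuple $\bar b$ that is proper on $[t]\setminus I$ completes $\bar a$ iff $p_{\bar a}(\bar b)\neq0$. These polynomials span a space of dimension at most $2^{|\Gamma|}$. Keeping tuples whose polynomials form a basis gives a pruning.

Now take the small tables as states; they form an orbit-finite set. Start in $T_0$, and on a letter $e$ move from $T$ to any pruning of $T\cdot e$. Being a pruning is a first-order condition on equalities, so this relation is equivariant and computable. Declare $T$ final if $\varepsilon\notin R(T)$.

Every word $w$ has a run, and every such run ends in a table with $R(T)=w^{-1}R(T_0)$. So this NOFA recognises the complement of (1). ∎

## 3. The language of Theorem B

### 3.1 A monotone function on equivalence relations

Fix $k=32$. A *scheme* $S$ consists of the following data.

- Positive integers $m,\ell,N$. Put $X=[k]\times[m]$ and $C=\mathbb F_2^\ell$. We call $\{j\}\times[m]$ the $j$-th *layer*, and the elements of $C$ *colours*.
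- For each $x\in X$: residues $a_x,b_x\in\mathbb Z_N$, a tuple $c_x\in\mathbb N^\ell$, and colours $t_x,\lambda_x\in C$.
- An affine function $\alpha:\mathbb F_2^N\to\mathbb F_2$.

We encode schemes by a prefix-free code that lists all vectors in full, including the coefficients of $\alpha$. An integer $a$ takes $2\log(a+1)+O(1)$ bits.

For $z\in\mathbb F_2^N$, with coordinates indexed by $\mathbb Z_N$, define $u(z)\in C^X$ by
$$u(z)_{x,i}=z_{a_x+c_{x,i}b_x}+t_{x,i}\qquad(i\in[\ell]).\tag{2}$$
We say that $x$ *reads* the coordinates $a_x+c_{x,i}b_x$. With $\langle\cdot,\cdot\rangle$ the dot product over $\mathbb F_2$, put
$$B=\{(z,v)\in\mathbb F_2^N\times C^X:\ \langle\lambda,v\rangle\ne\alpha(z)\}.$$

Let $X'=\{x':x\in X\}$ be a disjoint copy of $X$. Colour each $x$ by $u(z)_x$ and each $x'$ by $v_x$. Let $E_{z,v}$ be the relation "same colour" on $X\cup X'$. For an equivalence relation $E$ on $X\cup X'$, define
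$$f_S(E)=1\iff\text{there is no }(z,v)\in B\text{ with }E\subseteq E_{z,v}.$$
This function is monotone in $E$.

A *monotone formula for $f_S$* is a formula over $\wedge$, $\vee$, constants and variables "$(p,p')\in E$" that agrees with $f_S$ on equivalence relations. Nothing is required of it on other inputs.

**Theorem C.** *There is an absolute constant $c_0$ with the following property. For every sufficiently large integer $h$ and infinitely many $m$, there is a scheme $S$ with parameter $m$ and code length at most $5km\log m$ such that every monotone formula for $f_S$ has at least $2^{(h/32-c_0)m}$ leaves.*

The number of points, $2km$, does not depend on $h$. We prove Theorem C in Section 4.

We use two standard facts [7]. First, logarithmic space with an NL oracle equals NL. Second, every NL property of finite ordered structures is effectively definable in first-order logic with transitive closure.

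**Lemma 1.** *Given $S$ and $E$, one can decide in NL whether $f_S(E)=1$.*

*Proof.* We have $f_S(E)=0$ iff the following linear system in the bits of $z,u,v$ is solvable:

- the equations (2);
- bitwise equality of the colours of $E$-related points;
- one long equation, $\langle\lambda,v\rangle+\alpha(z)=1$.

Every equation except the last has the form $\xi+\xi'=e$. For each of these, join $(\xi,b)$ to $(\xi',b+e)$ for $b\in\mathbb F_2$. These short equations are solvable iff no $(\xi,0)$ is connected to $(\xi,1)$.

Suppose they are solvable, and consider the connected components into which they divide the unknowns. A canonical solution sets the first unknown of each component to 0. All other solutions arise from it by flipping whole components. So the full system is solvable iff the canonical solution satisfies the long equation, or some component contains an odd number of the unknowns occurring in that equation.

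All of this can be checked in logarithmic space with a reachability oracle. ∎

### 3.2 Encoding in data words

Number the positions of a word from 0. *Track* $j\in[5]$ consists of the positions congruent to $j$ modulo 5. A word is *degenerate* if two positions of track 0 carry the same value.

A word $w$ of length $5n$ is *well-formed* if the following hold.

- It is not degenerate.
- Every value on tracks 1, 2 and 3 occurs on track 0. These tracks then define maps $F_1,F_2,F_3:[n]\to[n]$ by $w_{5i+j}=w_{5F_j(i)}$.
- The pair $(F_1,F_2)$ is a bijection $[n]\to[s]^2$ for some $s\ge3$.

Track 4 defines an equivalence relation $E$ on $[n]$. Concatenating the $\lfloor\log n\rfloor$ lowest bits of $F_3(0),\dots,F_3(n-1)$ gives a bit string.

A well-formed word is *good* if this string begins with the code of a scheme $S$ such that $2km\le n$ and $f_S(E|_{[2km]})=1$. Here $[2km]$ is identified with $X\cup X'$ in lexicographic order. Define
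$$L_*=\{\text{degenerate words}\}\cup\{\text{good words}\}.$$
Accepting all degenerate words is a device also used in [10].

### 3.3 Proof of Theorem B from Theorem C

**$L_*$ is positive.** A renaming of a degenerate word is degenerate. A renaming of a good word either makes it degenerate or is injective on the values of track 0. In the second case $F_1,F_2,F_3$ are unchanged and $E$ can only grow, so the word stays good.

**$L_*$ is MSO$^\sim$-definable.** Being degenerate and being well-formed are clearly definable. In a well-formed word, the structure $([n],<,F_1,F_2,F_3,E)$ is definable on track 0. By Lemma 1, being good is an NL property of this structure. It remains to express transitive closure in MSO, which we do by Nepomnjaščiĭ's method [12].

Through $(F_1,F_2)$, subsets of $[n]$ encode arbitrary binary relations on $[s]$. So we can quantify over functions $[s]\to[s]$. Using $2r$ such functions, we can quantify over sequences of $s$ elements of $[n]^r$ and access their terms.

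Hence, if $R$ is a definable reflexive binary relation on $[n]^r$, then its $(s-1)$-fold composite is definable. Iterating $4r$ times defines the $(s-1)^{4r}$-fold composite. This is the transitive closure, because $(s-1)^{4r}\ge s^{2r}=n^r$.

**$L_*$ has no positive definition.** Suppose an MSO$^{\sim,+}$ sentence $\varphi$ with numerical predicates defines $L_*$. Take $h$, a large $m$, and $S$ from Theorem C. Choose a square $n$ with $6km\le n\le7km$.

Fix well-formed tracks 0–3 that encode $S$. The code fits because $n\lfloor\log n\rfloor\ge5km\log m$. Put distinct fresh values on all but the first $2km$ positions of track 4. On those first $2km$ positions, use further fresh values to realise an arbitrary equivalence relation $E$. The resulting word lies in $L_*$ iff $f_S(E)=1$.

Put $\varphi$ in negation normal form and expand its quantifiers into conjunctions and disjunctions. Each literal becomes a constant or an unnegated variable "$(p,p')\in E$". This gives a monotone formula for $f_S$ with at most $|\varphi|\,2^{5n|\varphi|}\le2^{c_\varphi m}$ leaves, where $c_\varphi$ does not depend on $h$. For $h>32(c_0+c_\varphi)$ this contradicts Theorem C. ∎

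## 4. Proof of Theorem C

We construct a set $A$ of perfect matchings on which $f_S=1$. As in Karchmer and Wigderson [9], a monotone formula partitions $A\times B$ into rectangles. We then give a weighting of $A\times B$ whose total is bounded away from zero, but which is tiny on each of those rectangles.

Weightings of this kind are standard dual witnesses [8, 15]. The use of parity contradictions in monotone lower bounds goes back to [14, 5], and mixing in high-dimensional representations is the idea behind Gowers's quasirandom groups [6]. Our weighting truncates the permutation representation on colourings by the *dimension* of its irreducible constituents. On each rectangle, only constituents close to the cutoff survive.

### 4.1 Parameters

Fix a large integer $h$ and put
$$\ell=h^4,\qquad q=|C|=2^\ell,\qquad M=\ell^2\,16^\ell.$$
Let $m$ be a multiple of $q$, sufficiently large in terms of $h$. Let $N$ be a prime with $h^3m\le N\le2h^3m$, and put
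$$\Theta=2^{hm}.$$

We write "poly" for a positive quantity bounded by $m^{c(h)}$. **The constants in $O(\cdot)$ are absolute and do not depend on $h$.** Since $m$ is large in terms of $h$, a factor poly is absorbed by $2^{O(m)}$.

### 4.2 Representations and kernels

All $L^2$ spaces are complex and use the uniform probability measure.

The group $S_m$ acts on $L^2(C^m)$ by $(\sigma g)(v)=g(v\circ\sigma)$. Fix an orthogonal decomposition into irreducible subspaces. Their number is at most the dimension of the commutant. That dimension is the number of orbits on $C^m\times C^m$, which is at most $(m+1)^{q^2}$.

Let $G=S_m^k$ act on $X$ layer by layer. Then $L^2(C^X)$ is the orthogonal sum of poly many irreducible $G$-spaces
$$V=V_0\otimes\dots\otimes V_{k-1},$$
with each $V_j$ taken from the fixed decomposition. We call these spaces *blocks*. A block is *critical* if $\Theta/m\le\dim V\le m\Theta$.

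Call $u\in C^m$ *typical* if its orbit has measure at least $(m+1)^{-q-1}$. There are at most $(m+1)^q$ orbits, so the atypical words have measure at most $1/(m+1)$. Call $u\in C^X$ typical if all its layers are typical.

Let $V\neq0$ be an invariant subspace of $L^2(C^m)$ or of $L^2(C^X)$, with orthonormal basis $(e_a)$. Put
$$K_V(u,u')=\sum_a e_a(u)\overline{e_a(u')}.$$
This is the kernel of the orthogonal projection onto $V$. It is invariant under permuting $u$ and $u'$ simultaneously, and $\mathbb E_uK_V(u,u)=\dim V$. Hence
$$K_V(u,u)\le\mathrm{poly}\cdot\dim V\quad\text{for typical }u.\tag{3}$$

Let $\kappa_V(u,u')=K_V(u,u')/\dim V$ if $u$ and $u'$ are both typical, and let $\kappa_V(u,u')=0$ otherwise. This kernel is positive semidefinite. By (3), Cauchy–Schwarz and orthonormality,
$$|\kappa_V|\le\mathrm{poly},\qquad \mathbb E_{u,u'}|\kappa_V(u,u')|^2\le1/\dim V.\tag{4}$$
For a block, $\kappa_V$ is the product over the layers of the kernels $\kappa_{V_j}$.

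Define a distribution $\mu_\eta$ on pairs $(u,u')$ as follows. Choose $u\in C^m=\mathbb F_2^{m\ell}$ uniformly, and obtain $u'$ by flipping each bit independently with probability $(1-\eta)/2$.

**Lemma 2.** *If $V\ne0$ is an invariant subspace of $L^2(C^m)$ and $|\eta|\le1/h$, then*
$$\mathbb E_{\mu_\eta}|\kappa_V|^2\le2^{O(m)}(\dim V)^{-1/4}.$$

*Proof.* Write $H(\eta)$ for the left side. Relative to the uniform measure, $\mu_\eta$ has density $\sum_J\eta^{|J|}\chi_J(u)\chi_J(u')$, where the $\chi_J$ are the Walsh characters of $\mathbb F_2^{m\ell}$.

By the Schur product theorem, $|\kappa_V|^2$ is positive semidefinite. So $H$ is a polynomial in $\eta$ with nonnegative coefficients. Cauchy–Schwarz applied to these coefficients gives
$$H(\eta)\le H(h^{-1})\le\big(H(1)\,H(h^{-2})\big)^{1/2}.$$

By (4), $H(1)\le\mathrm{poly}$. The density of $\mu_{h^{-2}}$ has squared norm $(1+h^{-4})^{m\ell}\le e^m$. So Cauchy–Schwarz and (4) give
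$$H(h^{-2})\le e^{m/2}\big(\mathbb E_{u,u'}|\kappa_V|^4\big)^{1/2}\le e^{m/2}\cdot\mathrm{poly}\cdot(\dim V)^{-1/2}.\qquad∎$$

### 4.3 Choosing the scheme

**Lemma 3.** *One can choose $a_x,b_x\in\mathbb Z_N$, $c_x\in[M]^\ell$ and $t_x\in C$, for $x\in X$, so that:*

*(a) the set $Z=\{z:u(z)\text{ is typical}\}$ contains at least half of $\mathbb F_2^N$;*

*(b) each layer reads at least $N-m$ distinct coordinates;*

*(c) for every critical block $V$,*
$$\mathbb E_{z,z'}\,|\kappa_V(u(z),u(z'))|^2\le2^{O(m)}\,\Theta^{-1/4}.$$

*Proof.* Choose all the data independently and uniformly. We first prove a sampling fact.

> (∗) If $Y\subseteq\mathbb Z_N$ has density $\delta$, then the law of $\big(1_Y(a_x+c_{x,i}b_x)\big)_{i\in[\ell]}$ is within total variation distance $4^{-\ell}$ of the law of $\ell$ independent Bernoulli($\delta$) bits.

Since $N>M$ is prime, the points $a_x+cb_x$ for $c\in[M]$ are uniform and pairwise independent. So the fraction $\hat\delta$ of them that lie in $Y$ satisfies $\mathbb E|\hat\delta-\delta|\le M^{-1/2}$. Given $a_x$ and $b_x$, the $\ell$ bits are independent Bernoulli($\hat\delta$). The distance is therefore at most $\ell M^{-1/2}=4^{-\ell}$. This proves (∗).

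*(a)* For each $z$, the shifts $t_x$ make $u(z)$ uniform. By Markov's inequality, (a) fails with probability at most $2k/(m+1)$.

*(b)* A fixed set of $m$ coordinates has density at least $1/(2h^3)$. By (∗), a given $x$ reads none of them with probability at most $e^{-h/2}+4^{-\ell}$. Also $\binom Nm\le(2eh^3)^m$. So (b) fails with probability at most
$$k\big(2eh^3(e^{-h/2}+4^{-\ell})\big)^m,$$
which is at most $k2^{-m}$ when $h$ is large.

*(c)* Fix a critical block $V$ and a pair $z,z'$. Let $Y$ be the set of coordinates where $z$ and $z'$ differ, and write its density as $\delta=(1-\eta)/2$.

Suppose first that $|\eta|\le1/h$. Then $\delta\in[1/4,3/4]$, so every $\ell$-bit pattern has Bernoulli($\delta$) probability at least $4^{-\ell}$. By (∗), the law of $u(z)_x+u(z')_x$ is pointwise at most twice the Bernoulli law. Because of $t_x$, the colour $u(z)_x$ is uniform and independent of this sum.

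Different points $x$ are independent. So the law of $(u(z),u(z'))$ is pointwise at most $2^{km}\mu_\eta^{\otimes k}$. Applying Lemma 2 in each layer, the expectation of $|\kappa_V(u(z),u(z'))|^2$ is at most
$$2^{O(m)}(\dim V)^{-1/4}\le2^{O(m)}\Theta^{-1/4}.$$

By Hoeffding's inequality, the fraction of pairs $z,z'$ with $|\eta|>1/h$ is at most
$$2e^{-N/(2h^2)}\le2e^{-hm/2}\le2\Theta^{-1/4}.$$
On these pairs we use $|\kappa_V|^2\le\mathrm{poly}$.

So the bound in (c) holds in expectation for each critical block. There are only poly many blocks. By Markov's inequality, after increasing the bound by a factor poly, it holds for all of them simultaneously with probability at least $1/2$.

The three failure probabilities sum to less than 1. ∎

Fix such a choice. Choose $\lambda\in C^X$ so that each colour occurs exactly $m/q$ times in each layer. For $\pi\in G$, consider the affine function
$$\alpha_\pi(z)=\langle\lambda,u(z)\circ\pi\rangle=\langle\lambda\circ\pi^{-1},u(z)\rangle.$$
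Let $\alpha$ be a most frequent one among these functions, and put
$$A=\{\pi\in G:\alpha_\pi=\alpha\}.$$
Then $|A|\ge2^{-N-1}|G|$.

This completes the scheme $S$. Its code has length at most $4km\log m+c(h)\,m$, which is at most $5km\log m$ for large $m$.

For $\pi\in A$, let $E_\pi$ be the equivalence relation with classes $\{x',\pi(x)\}$ for $x\in X$. If $E_\pi\subseteq E_{z,v}$, then $v=u(z)\circ\pi$, and hence $\langle\lambda,v\rangle=\alpha(z)$. Therefore
$$f_S(E_\pi)=1\ \text{ for }\pi\in A,\qquad f_S(E_{z,v})=0\ \text{ for }(z,v)\in B.\tag{5}$$

**Lemma 4.** *Let $j\in[k]$ and let $\pi$ be uniform in $A$. Then $(\pi_i)_{i\ne j}$ has density at most $2^{O(m)}$ relative to the uniform distribution on $S_m^{k-1}$.*

*Proof.* Fix $(\pi_i)_{i\neq j}$, and let $\nu\in C^m$ be layer $j$ of $\lambda\circ\pi^{-1}$. The linear part of $\alpha_\pi$ is an affine function of $\nu$. By Lemma 3(b), this function has rank at least $N-m$. So at most a fraction $2^{m-N}$ of all $\nu\in C^m$ give the linear part of $\alpha$.

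For uniform $\pi_j$, the word $\nu$ is uniform on the orbit in which all colours are equally frequent. This is the largest orbit, so it has measure at least $(m+1)^{-q}$. Thus
$$\Pr_{\pi_j}[\pi\in A]\le(m+1)^q\,2^{m-N}.$$
Dividing by $|A|/|G|\ge2^{-N-1}$ gives the claim. ∎

### 4.4 Critical blocks contribute little

**Lemma 5.** *Let $V$ be a critical block. For each $z$, let $g_z\in V$ with $\|g_z\|\le1$. Put*
$$\Psi(\pi)=\mathbb E_z\big[1_Z(z)\,g_z(u(z)\circ\pi)\big].$$
*Then $\mathbb E_{\pi\in A}|\Psi(\pi)|\le2^{O(m)}\Theta^{-1/32}$.*

*Proof.* For $g,g'\in V$ and $u,u'\in C^X$ we have
$$\mathbb E_{\pi\in G}\ g(u\circ\pi)\,\overline{g'(u'\circ\pi)}=\langle g,g'\rangle_{L^2}\,\frac{K_V(u,u')}{\dim V}.$$
Indeed, the left side is a $G$-invariant sesquilinear form in $g,g'$. By Schur's lemma it is a multiple of the inner product, and summing over an orthonormal basis determines the multiple.

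Together with Cauchy–Schwarz and Lemma 3(c), this gives
$$\mathbb E_{\pi\in G}|\Psi|^2\le\mathbb E_{z,z'}|\kappa_V(u(z),u(z'))|\le2^{O(m)}\Theta^{-1/8}.\tag{6}$$

We now pass from $G$ to $A$. Since $k=32$, some factor $V_j$ has dimension $d\le(m\Theta)^{1/32}$. Let $\rho$ be the unitary representation of $S_m$ on $V_j$.

With the other coordinates of $\pi$ fixed, $\Psi(\pi)=\operatorname{tr}(W\rho(\pi_j))$ for some $d\times d$ matrix $W$. Cauchy–Schwarz gives $|\Psi|^2\le d\,\|W\|_{\mathrm{HS}}^2$. Schur orthogonality gives $\mathbb E_{\pi_j}|\Psi|^2=\|W\|_{\mathrm{HS}}^2/d$. Hence
$$\max_{\pi_j}|\Psi|^2\le d^2\,\mathbb E_{\pi_j}|\Psi|^2.$$

By Lemma 4 and (6),
$$\mathbb E_{\pi\in A}|\Psi|^2\le2^{O(m)}d^2\,\mathbb E_{\pi\in G}|\Psi|^2\le2^{O(m)}\Theta^{1/16-1/8}.$$
Taking square roots finishes the proof. ∎

### 4.5 The weighting

Let $U$ be the sum of all blocks of dimension at most $\Theta$, and let $P$ be the orthogonal projection onto $U$. Then $\dim U\le\mathrm{poly}\cdot\Theta$, and $U$ contains the constant functions.

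For $R\subseteq A\times B$ define
$$\Lambda(R)=\mathbb E_{\pi\in A}\,\mathbb E_{z\in\mathbb F_2^N}\,\mathbb E_{v\in C^X}\big[1_Z(z)\,K_U(u(z)\circ\pi,v)\,1_R(\pi,(z,v))\big].$$
This is additive on disjoint sets. For a rectangle $A'\times B'$, put $g_z(v)=1_{B'}(z,v)$. Then
$$\Lambda(A'\times B')=\mathbb E_{\pi\in A}\Big[1_{A'}(\pi)\,\mathbb E_z\big[1_Z(z)\,(Pg_z)(u(z)\circ\pi)\big]\Big].\tag{7}$$

**Lemma 6.** $|\Lambda(A\times B)|\ge1/8$.

*Proof.* For $B'=B$ we have $g_z=\frac12\big(1-(-1)^{\alpha(z)}\chi\big)$, where $\chi(v)=(-1)^{\langle\lambda,v\rangle}$.

The $G$-orbit of $\chi$ consists of at least $q^{km}/\mathrm{poly}$ distinct characters. They are orthonormal, and their projections onto $U$ all have the same norm. Hence
$$\|P\chi\|^2\le\mathrm{poly}\cdot\dim U/q^{km}.$$
For typical $u$, (3) now gives
$$|P\chi(u)|^2\le K_U(u,u)\,\|P\chi\|^2\le\mathrm{poly}\cdot\Theta^2/q^{km}\le1/4.$$

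Since $P1=1$, the real part of $(Pg_z)(u(z)\circ\pi)$ is at least $1/4$ whenever $z\in Z$. The claim follows from (7) and Lemma 3(a). ∎

Call a rectangle $A'\times B'$ *separated* if there are $x,y\in X$ such that
$$\pi(x)=y\ \text{ for all }\pi\in A',\qquad v_x\ne u(z)_y\ \text{ for all }(z,v)\in B'.$$

**Lemma 7.** *Every separated rectangle $R$ satisfies $|\Lambda(R)|\le2^{O(m)}\Theta^{-1/32}$.*

*Proof.* For $p\in X$ and $\gamma\in C$, let $Q_{p,\gamma}$ be the operator of multiplication by the indicator of $\{v:v_p=\gamma\}$.

Let $V$ be a block. The space $\sum_pQ_{p,\gamma}V$, with $p$ ranging over one layer, is $G$-invariant and has dimension at most $m\dim V$. So its projection onto any block of larger dimension is zero, by irreducibility. Since $Q_{p,\gamma}$ is self-adjoint, we obtain
$$Q_{p,\gamma}V\perp V'\quad\text{for all blocks }V,V'\text{ whose dimensions differ by a factor greater than }m.\tag{8}$$

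Let $x,y$ witness that $R=A'\times B'$ is separated. For each $z$ put $Q=Q_{x,u(z)_y}$. The condition on $B'$ says that $Qg_z=0$. Define
$$\tilde g_z=QPg_z=-Q(1-P)g_z.$$

By (8), the first expression is orthogonal to all blocks of dimension greater than $m\Theta$. The second is orthogonal to all blocks of dimension less than $\Theta/m$. So $\tilde g_z$ lies in the sum of the critical blocks. Also $\|\tilde g_z\|\le1$.

For $\pi\in A'$ we have $(u(z)\circ\pi)_x=u(z)_y$. Hence $Pg_z$ and $\tilde g_z$ agree at $u(z)\circ\pi$. By (7),
$$|\Lambda(R)|\le\mathbb E_{\pi\in A}\,\Big|\mathbb E_z\big[1_Z(z)\,\tilde g_z(u(z)\circ\pi)\big]\Big|.$$
Split $\tilde g_z$ into its components in the poly many critical blocks, and apply Lemma 5 to each. ∎

### 4.6 Conclusion of the proof

Take a monotone formula for $f_S$. Working down from the root, assign to each subformula a rectangle $A'\times B'$. We maintain that the subformula is true on $E_\pi$ for all $\pi\in A'$, and false on $E_{z,v}$ for all $(z,v)\in B'$.

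By (5), the root can receive $A\times B$. At a disjunction, split $A'$ according to the first true disjunct. At a conjunction, split $B'$ according to the first false conjunct. The rectangles at the leaves then partition $A\times B$.

Consider a leaf whose rectangle is nonempty. It must be a variable for a pair of points that lies in every $E_\pi$ and in no $E_{z,v}$ of that rectangle. Such a pair has the form $\{x',y\}$ with $y=\pi(x)$. So the rectangle is separated.

By additivity of $\Lambda$ and Lemmas 6 and 7, the number of leaves is at least
$$2^{-O(m)}\Theta^{1/32}=2^{(h/32-O(1))m}.$$
This proves Theorem C, and with it Theorem B. ∎

## 5. Consequences and the remaining questions

**Corollary 8.** *Given an MSO$^\sim$ sentence that is promised to define a positive language, it is undecidable whether this language is MSO$^{\sim,+}$-definable.*

*Proof.* Given a Turing machine, add to the definition of a good word the condition that the machine halts on empty input within $\log n$ steps. This is still an NL condition. Section 3.3 then effectively yields an MSO$^\sim$ sentence defining a positive language.

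If the machine never halts, this language is the set of degenerate words, which is $\Sigma_2^+$-definable. Otherwise it agrees with $L_*$ on all sufficiently long words, and the proof of Theorem B applies to it. ∎

The next proposition answers Question 3. It also extends the decidability of inclusion between positive register automata, due to Tal [17] (see [4, Remark 3.3]).

**Proposition 9.** *Satisfiability of MSO$^{\sim,+}$ is decidable. So is the inclusion $L\subseteq L(\varphi)$, where $\varphi$ is any MSO$^{\sim,+}$ sentence and $L$ is given by a NOFA or by a $\Sigma_2^+$ sentence.*

*Proof.* A positive language is nonempty iff it contains a word whose letters are all equal. So replace every data test by "true", and use the decidability of MSO on finite words.

For inclusion, Theorem A lets us assume that $L$ is given by a NOFA. The words $w_\tau$ of Section 2 lie in $L$, and every word of $L$ is a renaming of one of them. Neither fact used positivity of $L$. Since $L(\varphi)$ is positive, the inclusion holds iff every $w_\tau$ satisfies $\varphi$. This is equivalent to validity of the data-free sentence $\forall\bar X\,(\mathrm{run}\to\varphi')$, where $\varphi'$ is $\varphi$ with $\sim$ replaced by link. ∎

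Finally, the answer to Question 4 is negative.

**Proposition 10.** *The positive language "some two consecutive letters are equal" is recognised by a deterministic NOFA, but by no deterministic orbit-finite renaming automaton.*

*Proof.* A deterministic NOFA only needs to remember the last letter and whether a repetition has occurred.

In a deterministic renaming automaton, the map sending a word $w$ to the state $\sigma(w)$ reached on it commutes with renamings. The supports of states have size at most some $r$. Take a word $w$ with $2r+2$ letters, all distinct. Some two consecutive letters lie outside the support of $\sigma(w)$. The renaming that sends one of them to the other, and fixes all other values, fixes $\sigma(w)$. But it maps a rejected word to an accepted one, a contradiction. ∎
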